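\documentclass[reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}

\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{rem}{Remark}
\newtheorem*{examples*}{Examples}
\theoremstyle{plain}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{theorem}{Theorem}

\begin{document}

\title[Images of outer commutator words]{The images of outer commutator words evaluated on finite $p$-groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $w$ be an outer commutator word in $n$ variables, and let $G$ be a finite $p$-group, $p$ odd, whose verbal subgroup $w(G)$ is generated by two elements. For the lower central words, every element of $w(G)$ is known to be a value of $w$. We show that this does not extend to all outer commutator words, for any odd $p$, and we find the nilpotency class at which it first fails: it holds for every $w$ up to class $n+p-2$, and there are counterexamples of class $n+p-1$. Without any restriction on the class, we prove that a cyclic term $G^{(k)}$ of the derived series consists of values of the $k$th derived word if $p>k$, and that every element of a cyclic $w(G)$ is a product of two values.
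\end{abstract}

\maketitle

\section{Introduction}

This paper deals with the problem of deciding when the set $G_w$ of values of a word $w$ on a finite $p$-group $G$ is the whole verbal subgroup $w(G)=\langle G_w\rangle$, given that $w(G)$ has few generators.

For the commutator word the problem is solved. Rodney \cite{R} treated cyclic $G'$, and Guralnick \cite{G1} treated abelian $G'$ with two generators, or with three if $p\geq5$. The assumption that $G'$ is abelian was removed by Fern\'andez-Alcober and de las Heras \cite{FH} and by de las Heras \cite{H1}.

For the lower central words $\gamma_r$, the cyclic case goes back to Dark and Newell \cite{DN}, and the abelian two-generator case with $p\geq5$ to Guralnick \cite{G2}. The best result is due to de las Heras and Morigi \cite{HM}: if $\gamma_r(G)$ is cyclic, or if $p$ is odd and $\gamma_r(G)$ is generated by two elements, then $\gamma_r(G)$ consists of values.

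The same problem for general outer commutator words is taken up in the thesis of de las Heras \cite{H2}. As far as we know, the only further case that has been settled is that of the second derived word with $G''$ cyclic. We show that the two-generator theorem holds for all outer commutator words up to a certain class, and fails immediately after it (the terminology is explained in \S\ref{defs}).

\begin{theorem}\label{main}
Let $w$ be an outer commutator word in $n$ variables and let $G$ be a finite $p$-group of class at most $n+p-2$. If $w(G)$ can be generated by two elements, then $G_w=w(G)$.
\end{theorem}

\begin{theorem}\label{counter}
Let $w=[\gamma_r,\gamma_s]$, where $r,s\geq2$ and $n=r+s$ is odd, and let $p>n-4$ be an odd prime. There is a finite $p$-group $G$ of class $n+p-1$ with $w(G)\cong C_p\times C_{p^2}$ and $G_w\neq w(G)$. In particular, for $w=[[x_1,x_2,x_3],[x_4,x_5]]$ such a group exists for every odd $p$.
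\end{theorem}

For cyclic verbal subgroups we have two results that hold in every class.

\begin{theorem}\label{cyclic}
Let $w=[\alpha,\beta]$ be an outer commutator word in $n$ variables, where $\alpha$ is monotone of height $h$ and $\beta$ is arbitrary. Let $p\geq h+2$ be odd, and let $G$ be a finite $p$-group with $w(G)$ cyclic. Then there are $y_2,\dots,y_n\in G$ such that
$$w(G)=\{w(g,y_2,\dots,y_n): g\in G\}.$$
In particular, this holds for the derived word $\delta_k$ whenever $p>k$ is odd and $G^{(k)}$ is cyclic.
\end{theorem}

\begin{theorem}\label{width}
Let $w$ be any outer commutator word and let $G$ be a finite $p$-group, $p$ odd. If $w(G)$ is cyclic, then each of its elements is a product of two values of $w$.
\end{theorem}

\begin{rem}
We do not decide whether one value always suffices in Theorem~\ref{width}. The remaining cases are described at the end of the paper.
\end{rem}

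\section{Definitions and basic preliminaries}\label{defs}

We write $a^b=b^{-1}ab$ and $[a,b]=a^{-1}a^b$, and longer commutators are left-normed. Throughout, $G$ is a finite $p$-group. For $M\trianglelefteq G$ we put $M^*=[M,G]$, and $M^p$ is the subgroup generated by the $p$th powers of elements of $M$.

\begin{definition}
A variable is an {\it outer commutator word} of {\it height} $0$. If $\alpha$ and $\beta$ are outer commutator words in disjoint sets of variables, then so is $[\alpha,\beta]$, and its height is one more than the larger of their heights. Examples are $\gamma_r=[x_1,\dots,x_r]$ and the {\it derived words} $\delta_0=x$, $\delta_k=[\delta_{k-1},\delta_{k-1}]$. Repeated subwords are always taken in disjoint variables.
\end{definition}

Three facts follow by induction on the word. If $w$ has height $h$, then $G^{(h)}\leq w(G)$. If $N_1,\dots,N_n$ are normal, then the values of $w$ on $N_1\times\dots\times N_n$ generate the corresponding iterated commutator of the $N_i$. Finally, $G_w$ is closed under conjugation and, as $[a,b]^{-1}=[a^b,b^{-1}]$, under inversion. Hence interchanging the two sides of a bracket in $w$ does not change $G_w$.

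For $y\in G^n$, let $y[j:g]$ be the tuple obtained by replacing the $j$th entry by $g$. For a product $P$ of $n$ subsets of $G$, we define $P[j:M]$ in the same way.

\begin{lemma}[{\cite[\S2]{HM}}]\label{sep}
Let $w$ be an outer commutator word in $n$ variables, $y\in G^n$, $1\le j\le n$ and $h\in G$. There are $h_1,\dots,h_n$ in the normal closure of $h$ such that, with $y'=(y_1^{h_1},\dots,y_n^{h_n})$,
$$w(y[j:gh])=w(y'[j:g^{h_j}])\,w(y[j:h])\qquad\text{for all }g\in G.$$
\end{lemma}

This follows by induction from $[ax,b]=[a,b]^x[x,b]$ and $[b,ax]=[b,a]^{x^b}[b,x]$.

By \cite[\S2]{HM}, the verbal subgroup of an outer commutator word in at least two variables is powerful if it is generated by two elements. Together with \cite[Theorem~2.7]{DDMS}, this gives the next statement.

\begin{prop}\label{powerful}
Let $w$ be an outer commutator word in at least two variables, and suppose that $W=w(G)$ can be generated by two elements. Put $W_k=W^{p^k}$. Then $W_1$ is the Frattini subgroup of $W$, and $x\mapsto x^{p^k}$ induces an epimorphism $\pi_k:W/W_1\to W_k/W_{k+1}$.
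\end{prop}

The following fact about multilinear maps, with its proof, is due to Malev \cite[Lemma~3]{M}. We state it in the form that the proof provides.

\begin{lemma}\label{plane}
If the image of a multilinear map of vector spaces contains two independent vectors, then all arguments but one can be fixed so that the resulting linear map has rank at least $2$.
\end{lemma}

\begin{proof}
Choose tuples $u,v$ with independent values that differ in as few positions as possible, say in positions $1,\dots,k$. Any other tuple assembled from entries of $u$ and $v$ is closer to each of them than they are to each other. Its value is therefore a multiple of both values, and so it is zero. Put $u_i+v_i$ in position $i$ for $2\leq i\leq k$, and $u_i$ for $i>k$. The resulting linear map in the first argument sends $u_1$ and $v_1$ to the two independent values.
\end{proof}

\section{Images of outer commutator words}\label{boxes}

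In this section $w$ is an outer commutator word in $n$ variables, $\varphi$ is a homomorphism from $w(G)$ to an additive abelian group, and $f=\varphi\circ w:G^n\to\varphi(w(G))$. The map $f$ need not be additive in any argument. Nevertheless, it can be studied by restricting one argument at a time.

\begin{definition}
A {\it box} is a product $P=Y_1\times\dots\times Y_n$, where $Y_i$ is a coset of a normal subgroup $K_i$ of $G$ and every $Y_i$ is invariant under conjugation by every $K_j$. A {\it line through $y\in G^n$ in position $j$} is a sequence $y(s)=y[j:y_jz^s]$, $s\geq0$, with $z\in G$.
\end{definition}

For normal subgroups $N_i$ and elements $y_i\in N_i$, both $\prod N_i$ and $\prod y_iN_i^*$ are boxes.

Fix a chief series $G=G_0>G_1>\cdots$. Given a box $P$ with more than one point, let $t$ be maximal such that all $K_i\leq G_t$, and choose $j$ with $K_j\not\leq G_{t+1}$. Then $K^-=K_j\cap G_{t+1}$ has index $p$ in $K_j$. Dividing $Y_j$ into cosets of $K^-$ divides $P$ into $p$ {\it parts}, and we say that $P$ {\it splits in position $j$}. The parts are boxes, since $[g,h]\in K_j\cap[G,G_t]\leq K^-$ for $g\in Y_j$ and $h\in K_i$.

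\begin{lemma}\label{two}
Let the box $P$ split in position $j$. Suppose that $f$ has the constant values $c$ and $c+d$ on two different parts, whose $j$th factors are $aK^-$ and $azK^-$. Then, for every integer $s\geq0$, it has the constant value $c+sd$ on the part with $j$th factor $az^sK^-$. In particular $pd=0$.

The same holds if one factor $Y_i$, $i\neq j$, is replaced throughout by a normal subgroup of $G$.
\end{lemma}

\begin{proof}
Fix $y\in P$ and $h\in K_j$. By Lemma~\ref{sep},
$$f(y[j:gh])=f(y'[j:g^{h_j}])+f(y[j:h]).$$
All the conjugating elements belong to $K_j$, so for $g\in Y_j$ the point $y'[j:g^{h_j}]$ lies in the same part as $y[j:g]$. Taking $g=az$ and $g=a$ and subtracting, we get
$$f(y[j:azh])-f(y[j:ah])=d.$$
Now put $h=z^sk$ with $k\in K^-$, and use induction on $s$. Since $z^p\in K^-$, we have $pd=0$. The only property of the other factors that we used is their invariance under $K_j$.
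\end{proof}

\begin{lemma}\label{line}
If $f$ is not constant on a box $P$, then $P$ contains a box on whose parts $f$ has the constant values $c,c+d,\dots,c+(p-1)d$, where $d$ has order $p$. In particular, $P$ contains a line with $f(y(s))=c+sd$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{two} to a smallest box in $P$ on which $f$ is not constant.
\end{proof}

\begin{lemma}\label{avoid}
Let $N$ be a product of $n$ normal subgroups of $G$, and let $m\leq p-1$. For $1\leq k\leq m$, let $f_k=\varphi_k\circ w$ be a map as above, $j_k$ a position and $M_k$ a normal subgroup, such that $f_k$ does not vanish identically on $N[j_k:M_k]$. Then there are $y\in N$ and $z_k\in M_k$ with $f_k(y[j_k:z_k])\neq0$ for all $k$.
\end{lemma}

\begin{proof}
Let $P\subseteq N$ be a smallest box such that no $f_k$ vanishes identically on $P[j_k:M_k]$. Suppose that $P$ splits in position $j$. If $j_k=j$, then every part satisfies the $k$th condition. If $j_k\neq j$, then at most one part violates it, by Lemma~\ref{two} with $c=d=0$. As $m<p$, some part satisfies all the conditions, contrary to minimality. Hence $P$ is a point.
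\end{proof}

\section{The two-generator case}

Until Theorem~\ref{main} is proved, we assume its hypotheses. We may suppose that $n\geq2$ and $W=w(G)\neq1$. Let $\overline W=W/W_1$, a vector space over $\F_p$ of dimension $1$ or $2$, and let $f:G^n\to\overline W$ be induced by $w$. The next lemma is obtained by the usual proof of the Hall--Petresco formula.

\begin{lemma}\label{poly}
For every line $y(s)$ there are $c_0,\dots,c_{p-1}\in W$ such that
$$w(y(s))=c_0\,c_1^{\binom s1}\cdots c_{p-1}^{\binom s{p-1}}\qquad(s\geq0).$$
\end{lemma}

\begin{proof}
Let the line be $y[j:y_jz^s]$. Work first in the free group on $x_1,\dots,x_n$, $z_1,z_2,\dots$. For a finite set $S$ of positive integers put $g_S=w(x[j:x_j\prod_{i\in S}z_i])$, with the product in increasing order. Define $t_S$ recursively by
$$g_S=\prod_{T\subseteq S}t_T,$$
where the subsets are ordered by size and then lexicographically. Each $t_S$ belongs to the verbal subgroup of $w$.

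By induction on $|S|$, the word $t_S$ becomes trivial when we set $z_i=1$ for one $i\in S$. It also becomes trivial when we set $x_i=1$ for one $i\neq j$, since all $g_T$ do. So every nonconstant monomial in its Magnus expansion involves at least $|S|+n-1$ variables, and $t_S$ lies in the term $\gamma_{|S|+n-1}$ of the lower central series.

Substitute $x_i=y_i$ and $z_i=z$. By induction, the image of $t_S$ depends only on $m=|S|$; call it $c_m$. Then $w(y(s))=\prod_m c_m^{\binom sm}$, and $c_m\in\gamma_{m+n-1}(G)=1$ for $m\geq p$.
\end{proof}

Thus $f(y(s))$ has period $p$ in $s$, and is given by a unique polynomial of degree less than $p$. We call the derivative of this polynomial at $s=0$ the {\it slope} of the line. A point $y\in G^n$ is {\it regular} if the slopes of the lines through it span $\overline W$.

\begin{lemma}\label{hensel}
If $y$ is regular, then the coset $w(y)W_1$ consists of values of $w$.
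\end{lemma}

\begin{proof}
Let $k\geq1$, $u\ge0$ and $1\leq m<p$. Modulo $p^{k+1}$, the number $\binom{p^ku}m$ is $p^ku$ times the derivative of $\binom sm$ at $0$. So Lemma~\ref{poly} and Proposition~\ref{powerful} show that, on any line of slope $d$,
\begin{equation}\label{step}
w(y(p^ku))\equiv w(y(0))\,\pi_k(ud)\pmod{W_{k+1}}.
\end{equation}

Choose two lines through $y$ whose slopes $d,d'$ span $\overline W$, given by elements $z,z'$ in positions $j,j'$. Let $y(s,t)$ be obtained from $y$ by multiplying the $j$th entry on the right by $z^s$, and then the $j'$th entry by $(z')^t$. Varying either parameter gives a line, even when $j=j'$. Hence $f(y(s,t))$ has period $p$ in both parameters. It follows that the two coordinate lines through $y(s,t)$ have slopes $d,d'$ whenever $p$ divides $s$ and $t$.

By \eqref{step}, adding suitable multiples of $p^k$ to such $s$ and $t$ multiplies the value, modulo $W_{k+1}$, by any prescribed element of $W_k/W_{k+1}$. Starting from $(0,0)$ and doing this for $k=1,2,\dots$, we reach any element of $w(y)W_1$.
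\end{proof}

\begin{lemma}\label{regular}
Every $v\in\overline W$ is the image of a regular point.
\end{lemma}

\begin{proof}
Let $N=N_1\times\dots\times N_n$ be a smallest product of normal subgroups such that $f(N)$ spans $\overline W$. Let $L_i$ be the span of $f(N[i:N_i^*])$. By minimality, each $L_i$ is a proper subspace. Put $L=\sum L_i$, and for $y\in N$ put $P(y)=\prod y_iN_i^*$. Lemma~\ref{sep} has the following consequences.
\begin{enumerate}
\item[(a)] Changing the $i$th entry of a point of $N$ within its coset of $N_i^*$ changes $f$ by an element of $L_i$. To see this, take $g\in N_i^*$ in the lemma.
\item[(b)] Modulo $L$, the map $f$ on $N$ is a homomorphism in each argument. Indeed, by (a), the conjugations in the lemma have no effect modulo $L$.
\item[(c)] For $y\in N$ and $h\in N_j^*$, the vector $f(y[j:h])$ is a difference of two values of $f$ on $P(y)$. To see this, take $g=y_j$.
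\end{enumerate}
If $p=2$, then $\gamma_{n+1}(G)=1$ and so $L=0$. Thus, when $L\neq0$, we may use Lemma~\ref{avoid} with two conditions.

{\it Case $L=0$.} By (b), $f$ induces a multilinear map on the Frattini quotients of the $N_i$. We can fix all arguments but one so as to get an epimorphism $N_j\to\overline W$. This is clear in dimension $1$, and it is Lemma~\ref{plane} in dimension $2$. Any preimage of $v$ under this epimorphism gives a regular point.

{\it Case $\dim L=1$.} Here $\dim\overline W=2$. Choose $j$ with $L_j=L$. Lemma~\ref{avoid} gives $y\in N$, $x\in N_j$ and $h\in N_j^*$ with
$$f(y[j:x])\notin L,\qquad f(y[j:h])\neq0.$$
By (b), we may replace $y_j$ by a power of $x$ so that $f(y)\in v+L$. Then $f(P(y))\subseteq v+L$ by (a), and $f$ is not constant on $P(y)$ by (c). By Lemma~\ref{line}, some $\tilde y\in P(y)$ with $f(\tilde y)=v$ lies on a line whose slope spans $L$. By (a) and (b), the slope of the line $\tilde y[j:\tilde y_jx^s]$ is congruent to $f(y[j:x])$ modulo $L$. So $\tilde y$ is regular.

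{\it Case $\dim L=2$.} Two of the $L_i$ are distinct and one-dimensional. By Lemma~\ref{avoid} and (c), there is a box $P=P(y)$ such that the differences of the values of $f$ on $P$ span $\overline W$.

Lemma~\ref{line} gives a line in $P$, in some position $k$, along which $f$ has a constant nonzero increment $d$. By (a), $L_k=\langle d\rangle$. Apply Lemma~\ref{line} again, to $f$ modulo $L_k$. We get a line in $P$, in some position $k'$, along which $f$ has a constant nonzero increment modulo $L_k$. The increments of $f$ along this line lie in $L_{k'}$. Hence $L_{k'}\neq L_k$, and these increments are all equal to one vector $d'\notin L_k$.

If $L_i\neq L_m$, then any second difference of $f$ on $P$, taken in positions $i$ and $m$, lies in $L_i\cap L_m=0$. In other words, the effect of changing the $i$th entry does not depend on the $m$th entry. Let $\tilde y$ agree with the initial point of the first line in the positions $i$ with $L_i=L_k$, and with the initial point of the second line elsewhere. Moving $s$ steps in position $k$ and $t$ steps in position $k'$ now gives the value $f(\tilde y)+sd+td'$. All these points are regular, and one of them maps to $v$.
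\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemmas \ref{regular} and \ref{hensel}, every coset of $W_1$ in $W$ consists of values.
\end{proof}

In class $n+p-1$, a term $\binom sp$ can appear in Lemma~\ref{poly}, and then \eqref{step} may fail. The counterexample is built on the function $i\mapsto i^p \bmod p^2$, which is linear modulo $p$ but has period $p$.

\begin{proof}[Proof of Theorem \ref{counter}]
Put $t=n-4$, an odd number less than $p$. Let
$$R=(\Z/p^2)[X,Y]/(X,Y)^{t+p+2},\qquad I=(X,Y),\qquad \sigma=1+X,\quad \tau=1+Y.$$
Let $\varepsilon:R\to R/I=\Z/p^2$ be the quotient map, and let $x\mapsto\bar x$ be the automorphism of $R$ that inverts $\sigma$ and $\tau$.

{\it An additive map.} On the Laurent polynomial ring $(\Z/p^2)[\sigma^{\pm1},\tau^{\pm1}]$ define an additive map to $\Z/p\times\Z/p^2$ by
$$\lambda(\sigma^i\tau^j)=(j^t\bmod p,\ \ i^{pt}\bmod p^2).$$
Since $i^{pt}\equiv i^t+ti^{t-1}(i^p-i)\pmod{p^2}$, both coordinates are given by integer polynomials in $i,j$ of degree less than $t+p$. Multiplying the argument of $\lambda$ by $X$ or $Y$ applies a difference operator to these polynomials. So $\lambda$ vanishes on $(X,Y)^{t+p}$, and it is well defined on $R$. As $t$ and $p$ are odd, $\lambda(\bar x)=-\lambda(x)$.

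Consider an element
\begin{equation}\label{xi}
\xi=x(q_1-1)\cdots(q_t-1),\qquad x\in R,\quad q_k=\sigma^{i_k}\tau^{j_k}.
\end{equation}
Taking $t$ differences of polynomials of degree $t$, we find
\begin{equation}\label{lead}
\lambda(\xi)\equiv t!\,\varepsilon(x)\,(j_1\cdots j_t,\ i_1\cdots i_t)\pmod p.
\end{equation}
If some $i_k$ is divisible by $p$, then the second coordinate of $\lambda(\xi)$ is zero, because $i^{pt}\bmod p^2$ has period $p$. Consequently,
\begin{equation}\label{gap}
\lambda(\xi)=(c_1,c_2),\quad c_1\neq0\quad\Longrightarrow\quad c_2\text{ is a unit or }c_2=0.
\end{equation}

{\it The group.} Put
$$u(m,m',z)=\begin{pmatrix}1&m&z\\0&1&m'\\0&0&1\end{pmatrix},\qquad D(q)=\begin{pmatrix}1&0&0\\0&q&0\\0&0&1\end{pmatrix},$$
and let $H$ be generated by $a=D(\sigma)$ and $b=D(\tau)u(1,1,0)$. This is a finite $p$-group, because $R$ and $1+I$ have $p$-power order. We have
\begin{align*}
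u(m,m',z)^{D(q)}&=u(mq,m'q^{-1},z),\\
[u(m_1,m_1',z_1),u(m_2,m_2',z_2)]&=u(0,0,m_1m_2'-m_2m_1').
\end{align*}
By induction on $k\geq2$, the elements of $\gamma_k(H)$ have the form $u(m,m',z)$ with $m,m'\in I^{k-1}$ and $z\in I^{k-2}$. Thus $\gamma_{n+p}(H)=1$.

Let $E(x)=\{u(Xx,\bar X\bar x,z):z\in R\}$. The union of the sets $E(x)$, $x\in R$, is a group normalized by $H$. It contains $[b,a]\in E(1)$, and hence contains $H'$. Let $e\in E(x)$ and $e'\in E(x')$, and let $g\in H$ have middle diagonal entry $q$. Then
$$[e,g]\in E(x(q-1)),\qquad [e,e']=u\bigl(0,0,X\bar X(x\overline{x'}-x'\bar x)\bigr).$$
Since $(r-2)+(s-2)=t$, every value of $[\gamma_r,\gamma_s]$ on $H$ has the form
\begin{equation}\label{value}
u\bigl(0,0,X\bar X(\xi-\bar\xi)\bigr)
\end{equation}
with $\xi$ as in \eqref{xi}. Starting both lower central words with $[b,a]$, we see that every such $\xi$ with $x=1$ occurs. In particular $\xi=X^t$ and $\xi=Y^t$ occur.

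The annihilator of $X\bar X=-\sigma^{-1}X^2$ in $R$ is $I^{t+p}$, and $\lambda$ vanishes on it. So the rule $u(0,0,X\bar Xx)\mapsto\frac12\lambda(x)$ defines a homomorphism on the central subgroup $w(H)$. It sends the element \eqref{value} to $\lambda(\xi)$. By \eqref{lead} for $X^t$ and $Y^t$, it is onto $\Z/p\times\Z/p^2$.

Let $G$ be the quotient of $H$ by the kernel of this homomorphism. Then $w(G)\cong\Z/p\times\Z/p^2$, and $(1,p)$ is not a value, by \eqref{gap}. The class of $G$ is at most $n+p-1$, and Theorem~\ref{main} shows that it cannot be smaller.
\end{proof}

\section{Images of outer commutator words with cyclic verbal subgroup}

From now on the class of $G$ is arbitrary. For the words defined next, the terms that spoil \eqref{step} can be absorbed by moving the same argument further down the derived series.

\begin{definition}
An outer commutator word $\alpha=[x,\beta_1,\dots,\beta_r]$, where $x$ is a variable and $r\geq0$, is {\it monotone} if in every group $H$
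$$\beta_1(H)\geq\dots\geq\beta_r(H)\qquad\text{and}\qquad [x,\beta_1,\dots,\beta_{i-1}](H)\leq\beta_i(H)\quad(1\leq i\leq r).$$
\end{definition}

If $\alpha$ is monotone, then so is $[\alpha,\alpha,\dots,\alpha]$. Hence the words defining the polynilpotent varieties are monotone, and among them all $\gamma_r$ and $\delta_k$.

Fix a monotone word $\alpha$ of height $h$ with $r\geq1$, and assume $p\geq h+2$. Note that $r\leq h$. Put $B_i=\beta_i(G)$. For $M\trianglelefteq G$ and elements $b_i\in B_i$, write
$$V_i(M)=[M,B_1,\dots,B_i],\qquad F_i(g)=[g,b_1,\dots,b_i],$$
with $V_0(M)=M$ and $F_0(g)=g$.

\begin{lemma}\label{slice}
For $z\in M\trianglelefteq G$, $g\in G$ and $0\leq i\leq r$:
\begin{enumerate}
\item[(i)] $F_i(zg)\equiv F_i(z)F_i(g)\pmod{V_i(M^*)}$;
\item[(ii)] $V_i(M^p)\leq V_i(M)^pV_i(M')$;
\item[(iii)] $F_i(z^p)\equiv F_i(z)^p\pmod{V_i(M^*)^pV_i(M')}$.
\end{enumerate}
\end{lemma}

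\begin{proof}
We use induction on $i$, the case $i=0$ being trivial. The groups $B_2,\dots,B_i,B_i$ are contained in $B_1,\dots,B_{i-1},B_i$ respectively, so
\begin{equation}\label{shift}
[V_i(M),B_i]\leq[M^*,B_2,\dots,B_i,B_i]\leq V_i(M^*).
\end{equation}
Also, $V_{i-1}(M)$ is contained in each of $M,B_1,\dots,B_i$. As $p\geq i+2$, this gives
\begin{equation}\label{deep}
\gamma_p(V_{i-1}(M))\leq[M',B_1,\dots,B_i]=V_i(M').
\end{equation}

For (i), write $F_{i-1}(zg)=cxa$ with $c\in V_{i-1}(M^*)$, $x=F_{i-1}(z)$ and $a=F_{i-1}(g)\in B_i$. Then $F_i(zg)=[c,b_i]^{xa}[x,b_i]^a[a,b_i]$, and (i) follows from \eqref{shift}.

Now let $x\in V_{i-1}(M)$, $b\in B_i$ and $T=\langle x,[x,b]\rangle$. The Hall--Petresco formula, applied to $[x^p,b]=x^{-p}(x[x,b])^p$, shows that $[x^p,b]\equiv[x,b]^p$ modulo $(T')^p\gamma_p(T)$. Here $T'\leq V_i(M^*)$ by \eqref{shift}, and $\gamma_p(T)\leq V_i(M')$ by \eqref{deep}. Thus
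\begin{equation}\label{hp}
[x^p,b]\equiv[x,b]^p\pmod{V_i(M^*)^pV_i(M')},
\end{equation}
and in particular
\begin{equation}\label{pow}
[V_{i-1}(M)^p,B_i]\leq V_i(M)^pV_i(M').
\end{equation}
This is the inductive step for (ii).

For (iii), write $F_{i-1}(z^p)=cx^p$ with $x=F_{i-1}(z)$ and $c\in V_{i-1}(M^*)^pV_{i-1}(M')$. Then $F_i(z^p)=[c,b_i]^{x^p}[x^p,b_i]$. Apply \eqref{pow} for $M^*$ to the first factor, and \eqref{hp} to the second.
\end{proof}

\begin{prop}\label{onto}
For every epimorphism $\varphi:\alpha(G)\to\Z/p^e$ there are values $b_i$ of the words $\beta_i$ such that the map $\psi(g)=\varphi([g,b_1,\dots,b_r])$ from $G$ to $\Z/p^e$ is onto.
\end{prop}

\begin{proof}
For $M\trianglelefteq G$, let $\nu(M)$ be the largest $l\leq e$ such that $\varphi(V_r(M))$ consists of multiples of $p^l$. Put $l_j=\nu(G^{(j)})$. Since $V_r(G)=\alpha(G)$ and $G^{(h+1)}\leq\alpha(G)'$, we have
$$0=l_0\leq l_1\leq\dots\leq l_{h+1}=e.$$
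For each $j$ with $l_j<l_{j+1}$, let $M_j\leq G^{(j)}$ be a smallest normal subgroup of $G$ with $\nu(M_j)=l_j$. Then $\nu(M_j^*)>l_j$. There are at most $h+1\leq p-1$ such indices. So Lemma~\ref{avoid}, applied to $\alpha$ and the reductions of $\varphi$ modulo $p^{l_j+1}$, gives values $b_1,\dots,b_r$ and elements $z_j\in M_j$ such that $\psi(z_j)\not\equiv0\pmod{p^{l_j+1}}$ for all these $j$. We fix these $b_i$.

For $l<e$, call a pair $z\in M\trianglelefteq G$ an {\it $l$-pair} if
$$\nu(M)\geq l,\qquad \nu(M^*)\geq l+1,\qquad \psi(z)\not\equiv0\pmod{p^{l+1}}.$$
We claim that if $(z,M)$ is an $l$-pair and $\nu(M')\geq l+2$, then $(z^p,M^p)$ is an $(l+1)$-pair. Lemma~\ref{slice}(ii) gives $\nu(M^p)\geq l+1$. We have $(M^p)^*\leq(M^*)^pM'$, because $M/M'$ is abelian. So Lemma~\ref{slice}(ii), applied to $M^*$, gives $\nu((M^p)^*)\geq l+2$. Finally, $\psi(z^p)\equiv p\psi(z)\not\equiv0\pmod{p^{l+2}}$ by Lemma~\ref{slice}(iii). This proves the claim.

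Start from the $l_j$-pair $(z_j,M_j)$ and apply the claim repeatedly. The subgroups that arise lie in $G^{(j)}$, so their derived subgroups satisfy $\nu\geq l_{j+1}$. We obtain an $l$-pair for every $l$ with $l_j\leq l<l_{j+1}$, and hence for every $l<e$.

For an $l$-pair $(z,M)$, Lemma~\ref{slice}(i) gives
$$\psi(z^sg)\equiv s\psi(z)+\psi(g)\pmod{p^{l+1}},$$
where $\psi(z)$ is $p^l$ times a unit. So a solution of $\psi(g)\equiv c\pmod{p^l}$ can be corrected to a solution modulo $p^{l+1}$. Induction on $l$ finishes the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{cyclic}]
The cyclic $p$-group $W=w(G)$ is generated by a single value $c=[a,b]$, with $a\in G_\alpha$ and $b\in G_\beta$. Its automorphism group is abelian, so $G'$ centralizes $W$. If $\alpha$ is not a variable, then $\alpha(G)\leq G'$. Hence $x\mapsto[x,b]$ is an epimorphism $\alpha(G)\to W$, and Proposition~\ref{onto} applies.

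If $\alpha$ is a variable, write $c^a=c^m$, where $m\equiv1\pmod p$. Then $[a^s,b]=c^{1+m+\dots+m^{s-1}}$. For odd $p$, this exponent has the same $p$-adic valuation as $s$. So the exponents for $0\leq s<|W|$ are distinct modulo $|W|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{width}]
Identify $w(G)$ with $\Z/p^e$, and let $f:G^n\to\Z/p^e$ be the word map. The {\it level} of a box is the largest $l\leq e$ such that $f$ is constant modulo $p^l$ on it.

Let $P$ have level $l<e$. By Lemma~\ref{line}, applied modulo $p^{l+1}$, it contains a box whose parts have level at least $l+1$ and carry all $p$ lifts of $f(P)\bmod p^l$ to residues modulo $p^{l+1}$. At most one of these parts has level greater than $l+1$. Otherwise Lemma~\ref{two}, applied modulo $p^{l+2}$, would give $pd\equiv0\pmod{p^{l+2}}$ with $d$ equal to $p^l$ times a unit.

Given $c\in\Z/p^e$, we construct for each $l\leq e$ two boxes $P,Q$ of level $l$ with $f(P)+f(Q)\equiv c\pmod{p^l}$. For $l=0$ take $P=Q=G^n$. Given $P$ and $Q$ for some $l<e$, the parts just described form $p$ disjoint pairs whose values add up to $c$ modulo $p^{l+1}$. At most two of the pairs contain a part of level greater than $l+1$. Since $p\geq3$, some pair has both levels equal to $l+1$. For $l=e$ we obtain two values with sum $c$.
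\end{proof}

\begin{examples*}
Up to interchanging the sides of brackets, the outer commutator words in at most four variables are $\gamma_1,\dots,\gamma_4$ and $\delta_2$. They are monotone of height at most $3$. So, by Theorem~\ref{cyclic}, a cyclic $w(G)$ consists of values whenever $w$ has at most nine variables and $p\geq5$.

For $w=[\gamma_3,\gamma_2]$ and any odd $p$, Theorems \ref{counter} and \ref{cyclic} give the exact answer in terms of the number of generators. The equality $G_w=w(G)$ always holds if $w(G)$ is cyclic, and it can fail if $w(G)$ needs two generators.

Two questions are left open. The first is whether a cyclic $w(G)$ always consists of values. A counterexample would have class at least $n+p-1$ and would lie outside the range of Theorem~\ref{cyclic}; for $\delta_k$ with $k\geq2$ it would need $p\leq k$. The second is whether $G^{(k)}$ consists of values of $\delta_k$, in every class, when it is generated by two elements and $p$ is large compared with $k$.
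\end{examples*}

\end{document}
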